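# Priority Downward Closures of Recursive Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A congested channel may discard a message in favour of a later one of at least the same priority. The words it can deliver from a recursive sender form the *priority downward closure* of a context-free language. Anand and Zetzsche constructed a doubly exponential NFA for this closure and asked whether exponential size suffices, as it does for ordinary lossy channels.

We answer their question negatively: doubly exponential size is necessary, even for linear grammars with one non-terminal. We also show that determinism costs no further exponential. Every word is interchangeable, in all contexts, with a word below it of at most exponential length. The proof adapts Nevatia and Basin's acceleration of pumping contexts to a domain that violates their axioms. It yields the minimal DFA in doubly exponential time, and shows that inclusion and equivalence of closures are coNEXP-complete. Finally, reachability in pipelines of pushdown processes is TOWER-complete over priority channels, whereas it lies in NEXP over lossy ones.

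## 1 Introduction

A recursive system can be replaced by a finite automaton when it is observed through an unreliable channel. If any message may be lost, the observer sees a subword of the output. The subwords of a context-free language form an effectively regular language [6], with an NFA of exponential size [5]. Such closures underlie the verification of acyclic networks of pushdown systems [4, 12].

Congestion control discards messages more selectively. In the *priority channels* of Haase, Schmitz and Schnoebelen [7], a message can be overwritten only by its immediate successor in the queue, and only if the successor's priority is at least as high. The deliverable words again form a regular language, the priority downward closure.

Anand and Zetzsche [3] showed how to compute this closure for context-free languages. Their NFA is doubly exponential, while the known lower bound, inherited from subwords, is singly exponential. Closing this gap is the first open problem in their paper.

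**Challenges.** Nevatia and Basin [12] compute subword closures by accelerating derivation trees. Their key idea is that a domain which cannot count iterations collapses the family $a^n b c^n$ to $a^*bc^*$. If the domain also has only finitely many starred values, a saturation over trees of bounded height terminates with the exact answer.

Priority closures violate both requirements. Give $a$ and $c$ priority 1 and $b$ priority 0. Then $ab$ cannot be delivered from any word $a^nbc^n$, although $ab\in a^*bc^*$. Moreover, the languages $(ab^m)^*$ have pairwise different closures. We must therefore determine how much correlation survives the channel, and where a collapse is still valid.

### 1.1 A Motivating Example

A sender transmits bits separated by delimiters $t_1$ and $t_2$, and then replays the sequence backwards from its stack. Each delimiter consists of two messages, $t_q=e_qs_q$. The separator $s_q$ has priority $q$, while the marker $e_q$ and the bits have priority 0.

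Over a lossy channel, every word can be delivered. Over a priority channel, the first of the following words can be delivered, but the second cannot:
$$\mathtt 0\,t_1\,\mathtt 1\,t_2\,\mathtt 1\,t_1\,\mathtt 0,\qquad\qquad \mathtt 0\,t_1\,\mathtt 1\,t_2\,\mathtt 0\,t_1\,\mathtt 0 .$$
However long the transmission was, the second bit received must be the one just before the first $t_2$. The third must be the one just after the last $t_2$. These positions mirror each other, so the bits agree. We will see that each additional priority doubles the number of positions pinned down in this way.

### 1.2 Contributions

Section 4 develops the example into a doubly exponential lower bound for NFAs, which settles the question of [3].

Section 5 recovers the collapse of [12] in a local form. Inside a sufficiently long stretch of a word, some pump of the grammar can be accelerated, and the result is one of polynomially many starred sets. This gives optimal bounds for deterministic automata and for comparing closures.

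Section 6 determines the complexity of reachability in pushdown pipelines.

| | Subword order [1, 5, 16] | Priority order, from [3] | Priority order, this paper |
|---|---|---|---|
| NFA size | exponential | at most doubly exponential | doubly exponential, tight |
| DFA size | doubly exponential | at most triply exponential | doubly exponential, tight |
| Inclusion, equivalence | coNEXP-complete | in 2-EXPSPACE | coNEXP-complete |
| Pipeline reachability | in NEXP | in TOWER | TOWER-complete |

The last three entries of the middle column follow from the NFA of [3] by standard automata constructions.

## 2 Notation and Background

**Words.** We write $w^R$ for the reversal of $w$. A *factor* is a contiguous part of a word, and a *subword* is a not necessarily contiguous one.

A *priority alphabet* is a finite set $\Sigma$ with a map $\pi:\Sigma\to\{0,\dots,d\}$. Only the relative order of priorities matters, so we may assume $d<|\Sigma|$. The priority $\pi(w)$ of a word is the largest priority of its letters, with $\pi(\epsilon)=-1$.

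**The Priority Order.** For letters $a_1,\dots,a_m$, we put $a_1\cdots a_m\preceq v$ iff
$$v=g_1a_1\cdots g_ma_m\quad\text{with }\pi(g_i)\le\pi(a_i)\text{ for all }i.$$
We call the words $g_i$ *gaps*. This is a partial order. The *priority downward closure* of $L$ is
$$L{\downarrow}=\{u\mid u\preceq v\text{ for some }v\in L\}.$$

A *$q$-frame* is a letter of priority $q$ followed by a possibly empty word of smaller priority. Let $F_q$ be the set of $q$-frames. A word in $F_q^*$ has a unique factorisation into $q$-frames.

**Lemma 2.1.** *The following hold.*

- **(P1)** *If $u\preceq v$ and $u'\preceq v'$, then $uu'\preceq vv'$.*
- **(P2)** *If $u_1\cdots u_m\preceq v$, then $v=v_1\cdots v_m$ with $u_i\preceq v_i$ for all $i$. Comparable words have the same priority and, if non-empty, the same last letter.*
- **(P3)** *If $c\in F_q^+$ and $\pi(z)\le q$, then $c\preceq zc$.*
- **(P4)** *If $\pi(z)\le\pi(x)$, then $x\preceq xzx$.*

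*Proof.* The first three claims are immediate from the definition. In (P4), if $x=\epsilon$ then $z=\epsilon$. Otherwise write $x=x_1ax_2$ with $\pi(a)=\pi(x)$. Then $xzx=x_1(ax_2zx_1)ax_2$, and the bracketed word is an admissible gap before $a$. ∎

**Grammars.** For upper bounds, we take a context-free grammar $G$ in Chomsky normal form, with $n$ non-terminals, start symbol $S$ and language $L$. A possible rule for the empty word plays no role.

A *pump at $X$* is a pair $(\alpha,\beta)$ of terminal words with $X\Rightarrow^*\alpha X\beta$. It *occurs in* $v$ if $v=v_1\alpha z\beta v_2$, where $S\Rightarrow^*v_1Xv_2$ and $X\Rightarrow^*z$. The displayed occurrences of $\alpha$ and $\beta$ are its *sides*.

Membership of $w$ in $L{\downarrow}$ is decidable in polynomial time. Indeed, $\{v\mid w\preceq v\}$ has an NFA with $|w|+1$ states, which we intersect with $G$.

## 3 Priority Closures and Their Complexity

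We first state the answer to the question of [3].

**Theorem 3.1.** *For every $d\ge1$, there is a linear grammar with one non-terminal and size $O(d)$, over priorities $0,\dots,d$, such that every NFA for its priority downward closure has at least $2^{2^{d-1}}$ states.*

The number of priorities has to grow, because the construction of [3] is singly exponential for each fixed $d$.

Our upper bounds rest on one structural result. Write $u\equiv u'$ if, for all words $x$ and $y$, we have $xuy\in L{\downarrow}\iff xu'y\in L{\downarrow}$. Define
$$B=2^{3n+3},\qquad \kappa=2n(d+2),\qquad \ell=(B+1)^{(\kappa+1)(d+1)}.$$
Thus $\ell=2^{O(n^2(d+1)^2)}$ is singly exponential.

**Theorem 3.2.** *For every word $w$, there is a word $w'\preceq w$ with $w'\equiv w$ and $|w'|<\ell$.*

**Corollary 3.3.** *The minimal DFA for $L{\downarrow}$ has at most doubly exponential size and is computable in doubly exponential time.*

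By Theorem 3.1, this is optimal even among NFAs. Nevertheless, closures can be compared without building automata.

> **ClosureCompare**
>
> **Input:** A priority alphabet and context-free grammars for $L_1$ and $L_2$.
>
> **Questions:** Is $L_1{\downarrow}\subseteq L_2{\downarrow}$? Is $L_1{\downarrow}=L_2{\downarrow}$?

**Theorem 3.4.** *Both questions are coNEXP-complete.*

## 4 A Lower Bound for Automata

We extend the alphabet of Section 1.1. It consists of the bits $\mathtt 0,\mathtt 1$ and the markers $e_1,\dots,e_d$, all of priority 0, and the separators $s_1,\dots,s_d$, with $\pi(s_q)=q$. As before, $t_q=e_qs_q$.

A *stream* is a word $v=b_1t_{q_1}b_2\cdots t_{q_{m-1}}b_m$, where $m\ge1$ and the $b_i$ are bits. Its *mirror* is the stream $\bar v=b_mt_{q_{m-1}}\cdots b_2t_{q_1}b_1$. The rules
$$S\to b\,t_q\,S\,t_q\,b\ \mid\ b\,t_q\,b\qquad(b\in\{\mathtt 0,\mathtt 1\},\ 1\le q\le d)$$
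generate the language $M_d$ of all words $v\,t_q\,\bar v$ with $v$ a stream. Every word of $M_d$ is its own mirror.

We store a string of $2^q$ bits in a stream shaped like a Zimin word:
$$Z_0(b)=b,\qquad Z_q(\beta_1\beta_2)=Z_{q-1}(\beta_1)\,t_q\,Z_{q-1}(\beta_2)\quad\text{for }|\beta_1|=|\beta_2|=2^{q-1}.$$
This stream has priority $q$, and its mirror stores the reversed string.

**Lemma 4.1.** *Let $q\ge1$, and let $v$ be a stream with $Z_q(\beta_1\beta_2)\preceq v$. Let $v_1$ be the part of $v$ before its first $t_q$, and $v_2$ the part after its last $t_q$. Then $Z_{q-1}(\beta_i)\preceq v_i$ for $i=1,2$.*

*Proof.* By (P2), we can write $v=v_1'\,g\,e_q\,g'\,s_q\,v_2'$, where $Z_{q-1}(\beta_i)\preceq v_i'$ and $\pi(g)\le0$. Both $v_1'$ and $v_2'$ have priority $q-1$, and $v_1'$ ends with a bit.

In a stream, a non-final bit is followed by a marker and then by a separator. If $g$ were non-empty, the second letter of $ge_q$ would therefore be a separator. This is impossible, since $\pi(ge_q)=0$. So $v_1'$ is followed by $e_q$, and hence by $t_q$.

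Neither $v_1'$ nor $v_2'$ contains $s_q$. Thus $v_1'=v_1$ and $v_2'=v_2$. ∎

**Lemma 4.2.** *If $v$ is a stream with $Z_q(\beta)\preceq v$ and $Z_q(\beta')\preceq\bar v$, then $\beta'=\beta^R$.*

*Proof.* We use induction on $q$. For $q=0$, the stream $v$ has priority 0 and so is a single bit, equal to both $\beta$ and $\beta'$.

For $q\ge1$, split $\beta=\beta_1\beta_2$ and $\beta'=\beta_1'\beta_2'$ into halves, and take the streams $v_1,v_2$ of Lemma 4.1. In $\bar v$, the part before the first $t_q$ is $\bar v_2$, and the part after the last $t_q$ is $\bar v_1$. Applying Lemma 4.1 to both $v$ and $\bar v$, the induction hypothesis gives $\beta_1'=\beta_2^R$ and $\beta_2'=\beta_1^R$. ∎

*Proof of Theorem 3.1.* If $\beta$ is a palindrome, then $Z_d(\beta)\in M_d$. Conversely, if $Z_d(\beta)\preceq v\in M_d$, then $v=\bar v$, so $\beta$ is a palindrome by Lemma 4.2.

Take an NFA for $M_d{\downarrow}$. For each bit string $\gamma$ of length $2^{d-1}$, fix an accepting run on $Z_d(\gamma\gamma^R)$, and record its state after the prefix $Z_{d-1}(\gamma)t_d$. If $\gamma$ and $\delta$ give the same state, the NFA accepts $Z_d(\gamma\delta^R)$. Then $\gamma\delta^R$ is a palindrome, so $\gamma=\delta$. Hence there are at least $2^{2^{d-1}}$ states. ∎

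**Remark 4.3.** The construction of [3] passes through an auxiliary *block order*. That order cuts words at their letters of maximal priority and requires, recursively, that first parts embed into first parts and last parts into last parts. After erasing the markers, Lemma 4.1 holds for it by definition. The same lower bound therefore applies to block downward closures.

## 5 An Algorithm for Priority Closures

**A Naïve Approach.** Determinising the NFA of [3] costs a third exponential. By Theorem 3.1, we cannot avoid this by first finding an exponential NFA.

**Solution.** We bound the length of the words that lead to states. Property (P4) allows a pump to be repeated, with other pumps of no greater priorities inserted in between, without losing any deliverable word. We can thus accelerate one side of a pump while disregarding where its other side falls. This shows that long words contain redundant frames.

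### 5.1 Hot and Cold Pieces

Following the terminology of [12], we call single letters *cold* and sides of pumps *hot*. Accelerating repeated labels leaves a derivation tree of bounded height, and hence boundedly many such pieces. We need a version confined to a chosen factor.

**Lemma 5.1.** *Let $v\in L$, and fix an occurrence of a non-empty factor $v'$ of $v$. Then $v'$ is a concatenation of fewer than $B/2$ pieces, each of which is a single letter or a side of a pump occurring in $v$.*

The proof is in Appendix A.

### 5.2 Collapsing Pumps

Fix a priority $q$. For a non-terminal $X$ and $r\in\{-1,\dots,d\}$, define $\mathrm{Left}(X,r)$ to be the set of $q$-frames $c$ with the following property:

> There is a pump $(\gamma,\delta)$ at $X$ with $\pi(\gamma)\le q$ and $\pi(\delta)\le r$, such that $c\preceq\tilde c$ for some factor $\tilde c$ of $\gamma$.

Define $\mathrm{Right}(X,r)$ by exchanging the roles of $\gamma$ and $\delta$. Let $\mathcal H_q$ be the family of all these *hot sets*, so that $|\mathcal H_q|\le\kappa$. Classifying pumps by the priorities of their two sides is an idea from [3].

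The next lemma replaces the collapse law of [12]. The bound on $|\mathcal H_q|$ replaces their finiteness axiom.

**Lemma 5.2.** *Suppose that $x\,c_1\cdots c_B\,y\in L{\downarrow}$, where $c_1,\dots,c_B\in F_q^+$ and $x,y$ are arbitrary words. Then there are an index $i$ and a set $H\in\mathcal H_q$ such that $c_i\in H^+$ and*
$$x\,c_1\cdots c_{i-1}\,H^*\,c_i\cdots c_B\,y\subseteq L{\downarrow}.$$

*Proof.* By (P2), some $v=\tilde x\,\tilde c_1\cdots\tilde c_B\,\tilde y\in L$ satisfies $x\preceq\tilde x$, $y\preceq\tilde y$, and $c_j\preceq\tilde c_j$ for all $j$. The factor $v'=\tilde c_1\cdots\tilde c_B$ has priority $q$. Cut it into pieces by Lemma 5.1.

There are $B/2$ disjoint pairs $\tilde c_{2j-1}\tilde c_{2j}$ and fewer than $B/2$ cuts. Some pair therefore lies within one piece. That piece has length at least two, so it is a side of a pump $(\alpha,\beta)$ at some $X$. Write $v=v_1\alpha z\beta v_2$ accordingly.

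Suppose first that the piece is $\alpha$. Then $\alpha=\alpha_1\tilde c_i\alpha_2$ for some $i$, and $\pi(\alpha)=q$. Put $H=\mathrm{Left}(X,\pi(\beta))$. By (P2), each frame of $c_i$ is below a factor of $\tilde c_i$. The pump $(\alpha,\beta)$ thus witnesses $c_i\in H^+$.

Now take any frames $h_1,\dots,h_m\in H$. Composing their witnessing pumps gives a pump $(\gamma,\delta)$ at $X$ with $\pi(\gamma)\le q$ and $\pi(\delta)\le\pi(\beta)$. The word $\gamma$ contains disjoint factors $\tilde h_1,\dots,\tilde h_m$, in this order, with $h_j\preceq\tilde h_j$. We have
$$v_1\,\alpha\gamma\alpha\,z\,\beta\delta\beta\,v_2\in L.$$
By (P4), $\beta\preceq\beta\delta\beta$, so $v_1\,\alpha\gamma\alpha\,z\,\beta\,v_2\in L{\downarrow}$. This word is $v$ with
$$\eta=\tilde c_i\,\alpha_2\,\gamma\,\alpha_1$$
inserted immediately before $\tilde c_i$.

Since $\pi(\eta)\le q$, we can write
$$\eta\,\tilde c_i=z_1\tilde h_1\cdots z_m\tilde h_m\,z_{m+1}\tilde c_i\qquad\text{with }\pi(z_j)\le q\text{ for all }j.$$
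By (P1) and (P3), $h_1\cdots h_m\,c_i\preceq\eta\,\tilde c_i$. Hence $x\,c_1\cdots c_{i-1}\,h_1\cdots h_m\,c_i\cdots c_B\,y\in L{\downarrow}$.

If the piece is $\beta$, take $H=\mathrm{Right}(X,\pi(\alpha))$ and compose the witnessing pumps in the opposite order. Apply (P4) to $\alpha$, and argue in the same way inside $\beta\delta\beta$. ∎

### 5.3 Bounding Reduced Words

For $w\in F_q^*$, let
$$\mathrm{out}(w)=\{H\in\mathcal H_q\mid w\notin H^*\}.$$
Unique factorisation into frames gives $\mathrm{out}(ww')=\mathrm{out}(w)\cup\mathrm{out}(w')$.

**Lemma 5.3.** *Let $c_1,\dots,c_B\in F_q^+$ all satisfy $\mathrm{out}(c_j)=O$, and let $z\in F_q^*$ satisfy $\mathrm{out}(z)\subseteq O$. Then $c_1\cdots c_B\preceq z\,c_1\cdots c_B$ and $c_1\cdots c_B\equiv z\,c_1\cdots c_B$.*

*Proof.* The inequality is (P3), and it gives one direction of the equivalence.

For the other, let $x\,c_1\cdots c_B\,y\in L{\downarrow}$, and take $i$ and $H$ from Lemma 5.2. Since $c_i\in H^+$, we have $H\notin O$. Hence $z\,c_1\cdots c_{i-1}\in H^*$, and
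$$x\,c_1\cdots c_{i-1}\,(z\,c_1\cdots c_{i-1})\,c_i\cdots c_B\,y\in L{\downarrow}.$$
By (P3), we may delete the first copy of $c_1\cdots c_{i-1}$. This leaves $x\,z\,c_1\cdots c_B\,y\in L{\downarrow}$. ∎

Call $w$ *reduced* if no shorter word $w'$ satisfies $w'\preceq w$ and $w'\equiv w$. Both relations are compatible with concatenation, so factors of reduced words are reduced.

We count frames by an arch factorisation [9], as in the small-subword theorem of [10]. Our induction is on the number of excluded hot sets, since there is no finite alphabet of frames to count.

**Lemma 5.4.** *A reduced word $w\in F_q^+$ with $|\mathrm{out}(w)|\le t$ has fewer than $(B+1)^{t+1}$ frames.*

*Proof.* We use induction on $t$. Let $O=\mathrm{out}(w)$. Working from the right, repeatedly cut off the shortest suffix $c\in F_q^+$ with $\mathrm{out}(c)=O$, for as long as one exists. This gives $w=z\,c_1\cdots c_m$.

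Each $c_j$ is a single frame followed by a word $c_j'\in F_q^*$. Each of the words $z,c_1',\dots,c_m'$ is either empty or has its out-set strictly contained in $O$. Each therefore has fewer than $(B+1)^t$ frames. For $t=0$, this holds because they are all empty. For $t>0$, it is the induction hypothesis.

At most $B$ of the words $z,c_1,\dots,c_m$ are non-empty. Otherwise, Lemma 5.3 would delete the non-empty prefix before the last $B$ of them, contradicting that $w$ is reduced. Thus $w$ has at most $B(B+1)^t$ frames. ∎

*Proof of Theorem 3.2.* A shortest $w'$ with $w'\preceq w$ and $w'\equiv w$ is reduced. Put $R=(B+1)^{\kappa+1}$. We show by induction on $q\ge-1$ that reduced words of priority at most $q$ have length less than $R^{q+1}$. The case $q=-1$ concerns only the empty word.

For $q\ge0$, such a word consists of a prefix of priority below $q$, followed by a word in $F_q^*$. By Lemma 5.4, the latter has at most $R-1$ frames. By induction, the prefix has length at most $R^q-1$, and each frame has length at most $R^q$. The total is at most $R^{q+1}-1$. Taking $q=d$ gives $|w'|<\ell$. ∎

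### 5.4 Computing and Comparing Closures

*Proof of Corollary 3.3.* For a word $u$, let
$$\mathrm{row}(u)=\{y\mid |y|<\ell,\ uy\in L{\downarrow}\}.$$
By Theorem 3.2 applied to $y$, this set determines the residual $u^{-1}(L{\downarrow})$. By the same theorem applied to $u$, every residual belongs to some word of length less than $\ell$.

Compute $\mathrm{row}(u)$ for all $|u|\le\ell$ by membership tests. The distinct rows are the states of the minimal DFA. Its transitions are $\mathrm{row}(u)\xrightarrow{a}\mathrm{row}(ua)$ for $|u|<\ell$. Its initial state is $\mathrm{row}(\epsilon)$, and a row is accepting iff it contains $\epsilon$. The running time is $(|\Sigma|+1)^{O(\ell)}\cdot\mathrm{poly}(|G|)$. ∎

*Proof of Theorem 3.4.* Suppose that $w\in L_1{\downarrow}\setminus L_2{\downarrow}$, and apply Theorem 3.2 to the grammar for $L_2$. The resulting word $w'$ belongs to $L_1{\downarrow}$, because $w'\preceq w$. It does not belong to $L_2{\downarrow}$, because $w'\equiv w$. Non-inclusion therefore has an exponentially long witness, which two membership tests verify. This places inclusion and equivalence in coNEXP.

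Zetzsche [16] proved that inclusion and equivalence of the subword closures of two context-free grammars are coNEXP-hard. Give all letters, including a fresh letter $\#$, priority 0. Then $(L\#){\downarrow}$ consists of the subwords of words in $L$, each followed by $\#$. Both lower bounds transfer. ∎

## 6 Verification of Pushdown Pipelines

We now consider processes connected in a line, each reading from its predecessor and writing to its successor through a priority channel.

If a channel starts and ends empty, the word read from it is $\preceq$-below the word written to it. Conversely, every such pair of words can be realised by letting the writer finish first. Reachability of accepting states with empty channels thus has the following form.

> **PipeReach**
>
> **Input:** A priority alphabet and pushdown transducers $T_1,\dots,T_k$.
>
> **Question:** Are there pairs $(u_i,v_i)\in T_i$ such that $u_1=\epsilon$ and $u_{i+1}\preceq v_i$ for all $i<k$?

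The class TOWER consists of the problems decidable in time bounded by a tower of exponentials of elementary height. Hardness is under elementary reductions [14].

**Theorem 6.1.** *PipeReach is TOWER-complete.*

For the upper bound, let $K_0=\{\epsilon\}$ and $K_i=T_i(K_{i-1}){\downarrow}$. The answer is positive iff $K_k\ne\emptyset$. A grammar for $T_i(K_{i-1})$ is computable in polynomial time from $T_i$ and a DFA for $K_{i-1}$. By Corollary 3.3, all $k$ stages together take time bounded by a tower of height $O(k)$.

For the lower bound, let $N_0=1$ and $N_{i+1}=2^{N_i}$. The following problem is TOWER-hard [14]: given a deterministic Turing machine $M$ and $h\ge1$ in unary, does $M$ accept the empty word within $N_h$ tape cells?

We combine Stockmeyer's nested counters [15] with Hartmanis's division of a computation check between two context-free languages [8]. The difficulty is that the channel alters the word between checks.

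### 6.1 Encoding Computations

**Fields.** We use pairwise disjoint sets of *digits* $D_0,\dots,D_{h+1}$:

- For $i<h$, the set $D_i$ is a copy of $\{\mathtt 0,\mathtt 1\}$.
- The set $D_h$ is the alphabet for writing configurations of $M$, with one symbol per tape cell.
- The set $D_{h+1}=\{\square\}$ contains a dummy digit.

Digits in $D_i$ have priority $2i$. For $1\le i\le h+1$, there is also a terminator $\tau_i$ of priority $2i+1$.

A *level-0 field* is a single digit in $D_0$. A *level-$(i+1)$ field* is a word
$$x_1b_1y_1\,\tau_{i+1}\ \cdots\ x_mb_my_m\,\tau_{i+1},\tag{1}$$
where $m\ge1$, the $b_t$ belong to $D_{i+1}$, and the $x_t,y_t$ are level-$i$ fields. Each $x_tb_ty_t$ is a *level-$(i+1)$ cell*.

The *value* $\mathrm{val}(x)$ of a level-$i$ field is its projection onto $D_i$. Its *width* is the length of its value. A *transcript* is a level-$(h+1)$ field. In a transcript, the level-$(i+1)$ cells are exactly the maximal non-empty factors of priority at most $2i+2$.

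**Checks.** For $i<h$, let $\mathrm{Init}_i=\mathtt 0^+$ and $\mathrm{Fin}_i=\mathtt 1^+$, and let $\mathrm{Step}_i$ be binary increment at fixed width, without overflow. For $i=h$, these are the initial configurations, the accepting configurations, and the length-preserving step relation of $M$.

For $0\le i\le h$, consider two conditions:

- **(M$_i$)** Every level-$(i+1)$ cell $xby$ satisfies $\mathrm{val}(y)=\mathrm{val}(x)^R$.
- **(S$_i$)** Every level-$(i+1)$ field, written as in (1), satisfies $\mathrm{val}(x_1)\in\mathrm{Init}_i$, $\ \mathrm{val}(y_m)^R\in\mathrm{Fin}_i$, and $(\mathrm{val}(y_t)^R,\mathrm{val}(x_{t+1}))\in\mathrm{Step}_i$ for all $t<m$.

For $0\le j\le h$, let $C_j$ be the set of transcripts satisfying (M$_j$) and all (S$_i$) with $i<j$. Let $C_{h+1}$ be the set of transcripts satisfying all (S$_i$) with $i\le h$.

**Lemma 6.2.** *Context-free grammars for $C_0,\dots,C_{h+1}$ are computable in polynomial time.*

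The proof is in Appendix B.

### 6.2 Correctness

A channel may drop whole cells, but it cannot assemble one cell out of two. Once the widths are known, the mirror condition therefore survives transmission.

**Lemma 6.3.** *Let $z_0\succeq z_1\succeq\cdots\succeq z_{h+1}$, with $z_j\in C_j$. For every $j$ and every $i\le\min(j,h)$, all level-$i$ fields of $z_j$ have width $N_i$, and $z_j$ satisfies (M$_i$).*

*Proof.* We use induction on $j$ and, for fixed $j$, on $i$.

*Widths.* The claim is trivial for $i=0$. For $i>0$, the word $z_j$ satisfies (S$_{i-1}$), since $i-1<j$. By the inner induction, it also satisfies (M$_{i-1}$), and its level-$(i-1)$ fields have width $N_{i-1}$. In each level-$i$ field, the values of $x_1,\dots,x_m$ therefore count from $0$ to $2^{N_{i-1}}-1$. Hence $m=N_i$.

*Mirrors.* If $i=j$, then (M$_i$) holds by the definition of $C_j$. Let $i<j$, and take a level-$(i+1)$ cell $xby$ of $z_j$. By (P2), it is below a factor of $z_{j-1}$ of priority $2i+2$. That factor lies within a single cell $x'b'y'$.

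The digit $b$ must be matched to $b'$. Hence $\mathrm{val}(x)$ is a subword of $\mathrm{val}(x')$, and $\mathrm{val}(y)$ is a subword of $\mathrm{val}(y')$. All four values have length $N_i$, by the preceding paragraph on widths and the outer induction. Thus $\mathrm{val}(x)=\mathrm{val}(x')$ and $\mathrm{val}(y)=\mathrm{val}(y')$. Since $z_{j-1}$ satisfies (M$_i$), we obtain $\mathrm{val}(y)=\mathrm{val}(x)^R$. ∎

*Proof of the lower bound in Theorem 6.1.* Take $h+2$ processes. The first writes an arbitrary word of $C_0$. The others copy their input while checking membership in $C_1,\dots,C_{h+1}$, respectively. The instance is positive iff there is a chain as in Lemma 6.3.

Given such a chain, $z_{h+1}$ satisfies (M$_h$) and (S$_h$), and its level-$h$ fields have width $N_h$. The values of its top-level fields $x_1,\dots,x_m$ then form an accepting computation of $M$ within $N_h$ cells.

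Conversely, such a computation can be written as a transcript satisfying all the conditions, with correct counters at every lower level. Taking every $z_j$ equal to this transcript gives a chain. ∎

## 7 Conclusion

Priority downward closures of context-free languages require doubly exponential automata, whether deterministic or not. Comparing them is no harder than comparing subword closures, but composing processes through them is non-elementary. We close by placing these results among earlier work.

**Priority Closures.** The order is due to Haase et al. [7]. Anand and Zetzsche [3] construct polynomial-size NFAs for one-counter languages, in addition to the context-free construction discussed above. Anand et al. [2] extend computability to further classes, including languages of vector addition systems. Our hot sets are close to the repeating parts of pumps used in [3]. That construction recurses on ever larger grammars, whereas our argument uses the original grammar at every priority.

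**Acceleration.** From Nevatia and Basin [12] we take the collapse of pumping contexts, the separation of hot and cold material, and the use of finitely many starred values. Their approach in turn builds on Courcelle's treatment of subword closures [6]. Their theorem does not apply to priority closures, so Lemma 5.2 establishes the required collapse directly. Mandel et al. [11] use a different summarisation, based on finite semigroups, to obtain tight bounds for subword closures of indexed languages.

**Network Verification.** Atig et al. [4] proved reachability decidable for acyclic pushdown networks with lossy channels, and Aiswarya et al. [1] showed control-state reachability to be NEXP-complete. Theorem 6.1 shows that priorities rule out any elementary bound, even for pipelines. Our reduction lets both the number of processes and the number of priorities grow. We have not determined the exact complexity when either is fixed, and our upper bound does not cover general acyclic topologies.

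## A Proof of Lemma 5.1

Fix a derivation tree for $v$. In the manner of Ogden [13], mark the first and last positions of $v'$. The *colour* of an inner node consists of its non-terminal and the number of marked positions below it. There are at most $3n$ colours.

We claim that if the subtree at $\mu$ contains at most $t$ colours, then its yield is a concatenation of at most $2^{t+2}-2$ pieces. Each piece is a single letter or a side, containing no marked position, of a pump occurring in $v$.

The proof is by induction on $t$. Choose a node $\nu$ in this subtree that has the colour of $\mu$ and no proper descendant of that colour. Possibly $\nu=\mu$. Then
$$\mathrm{yield}(\mu)=\alpha\ \mathrm{yield}(\nu)\ \beta,$$
where $(\alpha,\beta)$ is a pump occurring in $v$. The two nodes have equally many marks below them, so $\alpha$ and $\beta$ contain none. We omit them if they are empty.

If the rule at $\nu$ produces a letter, three pieces suffice. Otherwise, the subtrees at the two children of $\nu$ each contain at most $t-1$ colours. We then need at most
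$$2+2(2^{t+1}-2)=2^{t+2}-2$$
pieces. This proves the claim.

At the root, we obtain fewer than $2^{3n+2}=B/2$ pieces. A piece that met both $v'$ and its complement would have length at least two and contain a marked position, which is impossible. Hence $v'$ is a concatenation of consecutive pieces. ∎

## B Proof of Lemma 6.2

For $\beta\in D_i^+$, let $f_i(\beta)$ be the set of level-$i$ fields of value $\beta$ that satisfy (S$_{i'}$) for all $i'<i$. Thus $f_0(\beta)$ is $\{\beta\}$ if $|\beta|=1$, and is empty otherwise.

Regroup a field (1) as
$$(x_1)\ b_1\ (y_1\tau_{i+1}x_2)\ b_2\ \cdots\ b_m\ (y_m\tau_{i+1}).$$
Each requirement of (S$_i$) concerns just one bracketed group. Consequently,
$$f_{i+1}(b_1\cdots b_m)=O_{i+1}\,b_1\,J_{i+1}\,b_2\cdots J_{i+1}\,b_m\,E_{i+1},\tag{2}$$
where
$$O_{i+1}=\bigcup_{\beta\in\mathrm{Init}_i}f_i(\beta),\qquad J_{i+1}=\bigcup_{(\beta,\beta')\in\mathrm{Step}_i}f_i(\beta^R)\,\tau_{i+1}\,f_i(\beta'),\qquad E_{i+1}=\bigcup_{\beta\in\mathrm{Fin}_i}f_i(\beta^R)\,\tau_{i+1}.$$

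The sets $\mathrm{Init}_i$ and $\mathrm{Fin}_i$ are regular. The relation $\mathrm{Step}_i$ is recognised by a polynomial-size finite automaton reading pairs of digits. Hence $\{\beta^R\tau_{i+1}\beta'\mid(\beta,\beta')\in\mathrm{Step}_i\}$ has a polynomial-size linear grammar.

Each of the three languages above therefore arises from a linear language by applying $f_i$ to every maximal run of $D_i$-digits. For $i=0$, this is an intersection with a regular language. For $i\ge1$, equation (2) shows that it is a finite transduction inserting three placeholders, followed by substitution of $O_i$, $J_i$ and $E_i$. Sharing the non-terminals for these languages, each level adds only polynomially many rules.

The same construction, applied to the linear language $\{\beta\,b\,\beta^R\mid\beta\in D_j^+,\ b\in D_{j+1}\}$, gives a grammar for
$$P_j=\bigcup_{\beta\in D_j^+}f_j(\beta)\,D_{j+1}\,f_j(\beta^R).$$
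These are the level-$(j+1)$ cells satisfying (M$_j$) and all (S$_i$) with $i<j$.

For fixed $j\le h$, define
$$\Phi_{j+1}=(P_j\tau_{j+1})^+,\qquad \Phi_{i+1}=(\Phi_i\,D_{i+1}\,\Phi_i\,\tau_{i+1})^+\quad(j<i\le h).$$
Then $C_j=\Phi_{h+1}$. Finally, $C_{h+1}=O_{h+1}\,\square\,(J_{h+1}\,\square)^*\,E_{h+1}$. All these grammars are constructed in polynomial time. ∎
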